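\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pl}{\operatorname{pl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\title{Commutator and Palindromic Length in Solvable Groups:\\
Doubling, Odd Words, and the Prime Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group generated by $n$ elements and let $N$ be a solvable normal
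subgroup of derived length $d$. We prove that, for every $g\in[G,N]$, the
power $g^{2^{d-1}}$ is a product of at most $2^{d+1}n$ commutators between
conjugates of the generators and elements of $N$. For odd $m$, the element
$g$ itself is a product of at most $3nd$ such commutators and $d-1$ $m$th
powers. Consequently, every word whose exponent sums have odd greatest common
divisor has finite width in every finitely generated virtually solvable
group. This answers Merzlyakov's problem on verbal width for all such words.
Moreover, in a finitely generated solvable group of any derived length, one
fixed power of every element has uniformly bounded palindromic length, and
every cyclic subgroup is either bounded in all bi-invariant metrics or
detected by a homomorphism to $\Z$.

The prime two cannot be removed from the general theorem. We construct a
seven-generator group $G$ with a normal subgroup $N$ of nilpotency class two
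such that $[G,N]$ has infinite width in the commutators $[g,a]$, $g\in G$,
$a\in N$. Thus the Nikolov--Segal commutator theorem fails for infinite
groups, and for solvable $N$ the failure is confined to the prime two.
Whether all finitely generated solvable groups have finite commutator width
is not decided here.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a fixed generating set $x_1,\ldots,x_n$. A
\emph{palindrome} in $G$ is an element represented by a word in the
$x_i^{\pm1}$ which equals its reversal. The palindromic length $\pl(g)$ is
the minimal number of factors in an expression of $g$ as a product of
palindromes. The commutator length $\cl(g)$ of $g\in G'$ is defined in the
same way, and the suprema of these functions are the palindromic and
commutator \emph{widths} of $G$. The two notions are related, because a
conjugate of a generator is a product of two palindromes.

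Nonabelian free groups have infinite palindromic width \cite{BST}. Liao
\cite{Liao} computes palindromic length in these groups by identifying it
with a reflection length, and proposes to compare palindromic and
conjugation-invariant metrics in other groups. For solvable groups the first
question is whether these lengths are bounded at all. It belongs to a problem
of Merzlyakov \cite[Problem~4.34]{Kourovka}: which words have finite width in
every finitely generated solvable group, and is the commutator one of them?

The classical positive results restrict the derived length or impose a chain
condition. Every word has finite width in finitely generated
abelian-by-nilpotent groups, by a theorem of Stroud (see \cite{Segal}), and
in polycyclic groups, by a theorem of Roman'kov \cite{Romankov}. The latter
paper also gives a finitely generated solvable group in which
$[[x,y],[z,t]]$ has infinite width. Rhemtulla \cite{Rhemtulla} proved that
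commutator width is finite for finitely generated solvable groups of derived
length at most three, and more generally for abelian extensions of solvable
groups with the maximal condition on normal subgroups. Similar results for
palindromic width are due to Bardakov--Gongopadhyay \cite{BG} and Riley--Sale
\cite{RileySale}.

For finite groups much more is known. Nikolov and Segal \cite{NS} proved
that, if $G$ is finite and $N$ is normal, then every element of $[G,N]$ is a
product of commutators $[x_i^{\pm1},a]$, $a\in N$, whose number is bounded in
terms of $n$. We examine this statement for an arbitrary group $G$ and a
solvable normal subgroup $N$ of derived length $d$. Write $\|g\|$ for the
length of $g$ with respect to the commutators $[y,a]$, where $a\in N$ and $y$
is conjugate to some $x_i^{\pm1}$. Our first main result
(Theorem~\ref{thm:main}) includes the bound
\begin{equation}\label{eq:intro}
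        \bigl\|g^{2^{d-1}}\bigr\|\le 2^{d+1}n
        \qquad\text{for all }g\in[G,N],
\end{equation}
and a bound for $g$ itself up to $d-1$ odd powers.

This has three consequences, none of which restricts the derived length.
First, every word whose exponent sums have odd greatest common divisor has
finite width in all finitely generated virtually solvable groups
(Theorem~\ref{thm:words}). The words $x^3,x^5,\ldots$ are examples. Second,
if $G$ is solvable of derived length at most $d$, where $d\ge3$, and
$e=2^{d-3}$, then
\[
        \cl(g^e)\le 6n^2e\quad(g\in G'),
        \qquad
        \pl(g^e)\le 26n^2e\quad(g\in G).
\]
Both widths are finite as soon as the derived factors are finitely generated
modules \emph{modulo squares} (Theorem~\ref{thm:solvable}). Third, every
finitely generated solvable group satisfies the dichotomy for cyclic
subgroups introduced by Brandenbursky, Gal, K\k{e}dra and Marcinkowski
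(Corollary~\ref{cor:dichotomy}). They established it for solvable groups
whose commutator subgroup is finitely generated and nilpotent \cite{BGKM}.

The second main result (Theorem~\ref{thm:two}) is that the power of two in
\eqref{eq:intro} is needed. There is a seven-generator group $G$ with a
normal subgroup $N$ of class two such that $\|w^2\|\le14$ for all $w\in N'$,
while the elements $w$ themselves require unboundedly many commutators
$[g,a]$ with $g\in G$ and $a\in N$. The quotient $G/N$ in this example is not
solvable. We therefore do not settle Merzlyakov's question for the commutator
word. We reduce it to a question modulo squares, and show that an answer
must use the solvability of the acting group.

\paragraph{Structure of the proof.}
We descend the series
\begin{equation}\label{eq:series}
        [G,N]\ \ge\ N'\ \ge\ [G,N']\ \ge\ N''\ \ge\ [G,N'']\ \ge\ \cdots.
\end{equation}
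Its factors $[G,L]/L'$ are controlled by linear algebra. For the central
factors $L'/[G,L']$ we build an abelian group from two copies of $L$. Linear
algebra in that group controls the squares in $L'/[G,L']$.

For the counterexample we map $N$ to Heisenberg groups over imperfect fields
of characteristic two. A short product of commutators then yields a large
subspace on which an equation of Artin--Schreier type holds. A valuation
argument shows that no such subspace exists.

\subsection*{Notation and background}

\begin{itemize}[leftmargin=2em]
\item We write ${}^ga=gag^{-1}$ and $[g,a]={}^ga\,a^{-1}$. The second
notation is also used when $G$ acts on another group. The derived series of
$L$ is $L=L^{(0)}\ge L'\ge L^{(2)}\ge\cdots$, and $L^m$ is the subgroup
generated by all $m$th powers in $L$.

\item A word $v$ has \emph{finite width} in $G$ if every element of the verbal
subgroup $v(G)$ is a product of a bounded number of values of $v^{\pm1}$.

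\item Given $N\trianglelefteq G$, a commutator $[y,a]$ is \emph{admissible} if
$a\in N$ and $y$ is conjugate to some $x_i^{\pm1}$. Conjugates of admissible
commutators are admissible, and so are inverses, since
$[y,a]^{-1}=[y^{-1},{}^ya]$. Hence the associated length $\|\cdot\|$ is
subadditive and invariant under conjugation and inversion.

\item The identity $[gh,a]={}^g[h,a]\,[g,a]$ shows that
\begin{equation}\label{eq:wordlength}
  \|[g,a]\|\le\ell
  \quad\text{if $a\in N$ and $g$ is a word of length $\ell$ in the }x_i^{\pm1}.
\end{equation}
In particular, $\|\cdot\|$ is finite on $[G,N]$.

\item In any group, for $k\ge1$,
\begin{equation}\label{eq:power}
  (ch)^k=c'h^k,\quad\text{where $c'$ is a product of $k$ conjugates of $c$.}
\end{equation}
\end{itemize}

Section~2 treats a single factor of \eqref{eq:series}, and Section~3 proves
the general bound. Section~4 contains the applications to palindromes and
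words. Sections~5 and~6 construct the counterexample. Section~7 gives
examples and states what remains open.

\section{Commutators in a single layer}

\paragraph{Overview.}
Throughout this section $G=\langle x_1,\ldots,x_n\rangle$ is arbitrary and
$L$ is a normal subgroup. The central factor $L'/[G,L']$ is generated by
commutators in which both entries vary. If $L/L'$ is a finitely generated
module, one entry can be taken from a finite list. The doubling lemma gives
a substitute which needs no such hypothesis.

We begin with a standard observation; compare \cite{Rhemtulla,Segal}.

\begin{lemma}[Linear layers]\label{lem:linear}
If $G$ acts by automorphisms on an abelian group $A$, then every element of
$[G,A]$ has the form $[x_1,a_1]\cdots[x_n,a_n]$ with $a_i\in A$. In
particular, every $g\in[G,L]$ can be written as
\[
        g=[x_1,a_1]\cdots[x_n,a_n]\,w,\qquad a_i\in L,\quad w\in L'.
\]
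\end{lemma}

\begin{proof}
The products in question form the image $B$ of a homomorphism $A^n\to A$.
For $b\in B$ we have ${}^{x_i}b=[x_i,b]\,b$ and
${}^{x_i^{-1}}b=[x_i,{}^{x_i^{-1}}b]^{-1}b$, so $B$ is $G$-invariant. Each
$x_i$ acts trivially on $A/B$, and hence $B=[G,A]$. For the last assertion,
take $A=L/L'$.
\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
For every $w\in L'$ there are $a_i,b_i\in L$ such that
\[
        w^2\equiv
        \Bigl(\prod_{i=1}^n[x_i,a_i]\Bigr)
        \Bigl(\prod_{i=1}^n[x_i,b_i]\Bigr)^{-1}
        \pmod{[G,L']}.
\]
\end{lemma}

\begin{proof}
We may assume $[G,L']=1$. Then $L'$ is central in $G$, and the commutator is
a bilinear map on $L/L'$. Put
\[
        D=\{(a,b)\in L\times L: ab\in L'\},
        \qquad
        D_0=\{(z,z):z\in L'\}.
\]
These are subgroups of $L\times L$, invariant under the diagonal action of
$G$, and $D_0$ is central in $D$. If $(a,b),(a',b')\in D$, then
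\[
        [b,b']=[a^{-1},a'^{-1}]=[a,a'].
\]
Thus $D'\le D_0$, and $A=D/D_0$ is an abelian group on which $G$ acts.

For $g,a\in L$ we have
\[
        [g,(a,a^{-1})]=\bigl([g,a],[g,a]^{-1}\bigr).
\]
The map $w\mapsto(w,w^{-1})$ is a homomorphism on $L'$. It follows that
$(w,w^{-1})D_0$ lies in $[G,A]$ for every $w\in L'$. By
Lemma~\ref{lem:linear}, there are $(a_i,b_i)\in D$ and $z\in L'$ with
\[
        w=z\prod_i[x_i,a_i],
        \qquad
        w^{-1}=z\prod_i[x_i,b_i].
\]
Multiply the first equation by the inverse of the second. The central
element $z$ cancels.
\end{proof}

\begin{remark}
The group $D/D_0$ is related to Baer's construction of an abelian group from
a group of class two with unique square roots \cite{Baer}. Here no square
roots are taken, and the price is the exponent in $w^2$.
\end{remark}

The first half of the next lemma is the classical way to treat a central
factor.

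\begin{lemma}[Finitely generated layers]\label{lem:fg}
Let $b_1,\ldots,b_k\in L$. If these elements generate $L/L'$ as a $G$-module,
then every $w\in L'$ is congruent modulo $[G,L']$ to a product
$[b_1,a_1]\cdots[b_k,a_k]$ with $a_i\in L$. If they generate $L/L'L^2$ as a
$G$-module, the same holds up to a factor $v^2$ with $v\in L'$.
\end{lemma}

\begin{proof}
Assume again that $[G,L']=1$. By bilinearity, the products in question form
a subgroup $B$ of $L'$. Since $L'$ is central,
$[{}^gb_i,a]=[b_i,{}^{g^{-1}}a]\in B$ for all $g\in G$ and $a\in L$. In the
first case bilinearity now gives $B=L'$. In the second case we also use
$[b^2,a]=[b,a]^2$, and obtain $B(L')^2=L'$.
\end{proof}

\section{Solvable normal subgroups}

\paragraph{Overview.}
We apply Lemmas~\ref{lem:linear} and~\ref{lem:double} alternately along the
series \eqref{eq:series}. At each central factor we must arrange that the
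remainder is a square. This can be done by squaring, by splitting off an odd
power, or by Lemma~\ref{lem:fg}. The three choices give the three parts of
the theorem.

\begin{theorem}\label{thm:main}
Let $G=\langle x_1,\ldots,x_n\rangle$, and let $N$ be a normal subgroup with
$N^{(d)}=1$, where $d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For every $g\in[G,N]$,
\[
        \boxed{\bigl\|g^{2^{d-1}}\bigr\|\le 2^{d+1}n.}
\]
\item For every odd $m$, each $g\in[G,N]$ can be written as
\[
        g=c\,w_1^m\cdots w_{d-1}^m,
        \qquad \|c\|\le3nd,\quad w_i\in N'.
\]
\item If $N^{(j)}/N^{(j+1)}(N^{(j)})^2$ is a finitely generated $G$-module for
$0\le j\le d-2$, then $\|\cdot\|$ is bounded on $[G,N]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K_j=[G,N^{(j)}]$. Lemmas~\ref{lem:linear} and~\ref{lem:double}, applied
to $L=N^{(j)}$, give the following two statements.
\begin{enumerate}[label=(\alph*)]
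\item Every $g\in K_j$ equals $c_1w$ with $\|c_1\|\le n$ and $w\in N^{(j+1)}$.
\item For every $v\in N^{(j+1)}$ we have $v^2=c_2h$ with $\|c_2\|\le2n$ and
$h\in K_{j+1}$.
\end{enumerate}
By (a), $\|g\|\le n$ for all $g\in K_{d-1}$. We now argue by descending
induction on $j$. Let $g\in K_j$ with $j\le d-2$, and write $g=c_1w$ as in
(a).

For (i), equation \eqref{eq:power} and (b) with $v=w$ give $g^2=ch$, where
$\|c\|\le4n$ and $h\in K_{j+1}$. Using \eqref{eq:power} again, with
$k=2^{d-2-j}$, we obtain
\[
        \|g^{2k}\|\le4nk+\|h^k\|.
\]
Summing these inequalities from $j=0$ to $j=d-2$ bounds the length of the
$2^{d-1}$th power of an element of $K_0$ by $4n(2^{d-1}-1)+n$.

For (ii), put $v=w^{(1-m)/2}$. Then $w=v^2w^m$, so (b) gives
$g=c_1c_2\,h\,w^m$ with $h\in K_{j+1}$. Each step of the induction therefore
contributes at most $3n$ admissible commutators and one $m$th power.

For (iii), choose $b_1,\ldots,b_k$ generating the $j$th module. By
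Lemma~\ref{lem:fg} and (b),
\[
        g=c_1\,[b_1,a_1]\cdots[b_k,a_k]\,c_2\,h,\qquad h\in K_{j+1}.
\]
By \eqref{eq:wordlength}, $\|[b_i,a_i]\|$ is at most the word length of
$b_i$, which does not depend on $g$.
\end{proof}

Let $|g|$ be the word length of $g$ with respect to all conjugates of the
$x_i^{\pm1}$, and use the same notation in quotients of $G$. Every
bi-invariant metric on $G$ is bounded above by a multiple of the one defined
by $|\cdot|$.

\begin{corollary}[Cyclic subgroups]\label{cor:dichotomy}
In the setting of Theorem~\ref{thm:main}, put $e=2^{d-1}$, and let $\bar g$
denote the image of $g\in G$ in $G/[G,N]$. Then
\[
        |g^e|\le e\,|\bar g|+2^{d+2}n.
\]
Hence $\langle g\rangle$ is bounded if and only if $\langle\bar g\rangle$ is
bounded. In particular, if $G$ is finitely generated and solvable, then
either some homomorphism $G\to\Z$ is nonzero on $g$, or $\langle g\rangle$ is
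bounded in every bi-invariant metric on $G$.
\end{corollary}

\begin{proof}
Write $g=ch$ with $|c|=|\bar g|$ and $h\in[G,N]$. An admissible commutator
$[y,a]=y\cdot{}^ay^{-1}$ satisfies $|[y,a]|\le2$. The inequality now follows
from \eqref{eq:power} and Theorem~\ref{thm:main}(i). If $\langle\bar
g\rangle$ is bounded, applying it to all powers of $g$ shows that $\langle
g^e\rangle$ is bounded, and hence so is $\langle g\rangle$. The converse is
clear. For the last assertion take $N=G$. If every homomorphism to $\Z$
vanishes on $g$, then $\bar g$ has finite order.
\end{proof}

\section{Palindromes and odd words}

\paragraph{Overview.}
Admissible commutators are products of two conjugates of generators or their
inverses. This makes Theorem~\ref{thm:main} applicable to palindromes, and,
after a suitable choice of generators, to powers.

For a word $u$ with reversal $\rev u$, and for every integer $k$,
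\begin{equation}\label{eq:pal}
        ux_i^ku^{-1}=(u\,x_i^k\,\rev u)\,(\rev u^{\,-1}u^{-1})
\end{equation}
is a product of two palindromes. Consequently $\pl(c)\le4\|c\|$.

\begin{theorem}\label{thm:solvable}
Let $G=\langle x_1,\ldots,x_n\rangle$ satisfy $G^{(d)}=1$, where $d\ge3$, and
put $e=2^{d-3}$.
\begin{enumerate}[label=(\roman*)]
\item $\cl(g^e)\le6n^2e$ for every $g\in G'$.
\item $\pl(g^e)\le26n^2e$ for every $g\in G$.
\item If $G^{(j)}/G^{(j+1)}(G^{(j)})^2$ is a finitely generated $G$-module for
$2\le j\le d-2$, then $G$ has finite commutator width and finite palindromic
width.
\end{enumerate}
In particular, $\pl$ is bounded on every cyclic subgroup of $G$, and $\cl$ is
bounded on every cyclic subgroup of $G'$.
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ be the length associated with $N=G$. The module $G/G'$ is
generated by the $x_i$, and $G'/G''$ is generated by the $[x_i,x_j]$ with
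$i<j$. Given $g\in G'$, apply Lemma~\ref{lem:fg} with $L=G$, then
Lemma~\ref{lem:linear} with $L=G'$, and then Lemma~\ref{lem:fg} with $L=G'$.
By \eqref{eq:wordlength}, this gives $g=ch$ with
\[
        \|c\|\le n+n+4\binom n2=2n^2,
        \qquad h\in[G,G''].
\]
Theorem~\ref{thm:main}(i) for the subgroup $G''$ gives $\|h^e\|\le4ne$. By
\eqref{eq:power}, $\|g^e\|\le6n^2e$, which proves (i).

An arbitrary element of $G$ has the form $ug$, where
$u=x_1^{k_1}\cdots x_n^{k_n}$ and $g\in G'$. By \eqref{eq:pal}, every
conjugate of $u$ is a product of $2n$ palindromes. Hence \eqref{eq:power}
gives
\[
        \pl\bigl((ug)^e\bigr)\le2ne+4\|g^e\|\le26n^2e.
\]

Under the hypothesis of (iii), Theorem~\ref{thm:main}(iii) applies to $N=G$,
since the modules for $j=0,1$ are always finitely generated. Thus $\|\cdot\|$
is bounded on $G'$, and $\pl(ug)\le n+4\|g\|$. The final assertion follows by
writing $g^k=(g^q)^eg^r$ with $0\le r<e$.
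\end{proof}

\begin{theorem}[Odd words]\label{thm:words}
Let $v$ be a word whose exponent sums have odd greatest common divisor. Then
$v$ has finite width in every finitely generated virtually solvable group.
In $n$-generator solvable groups of derived length at most $d$, its width is
bounded in terms of $v$, $n$ and $d$.
\end{theorem}

\begin{proof}
Let $m$ be the greatest common divisor, and let $G$ be finitely generated and
virtually solvable. Substituting suitable powers of one element for the
variables shows that every $m$th power is a value of $v$. Put $H=G^m$. The
group $G/H$ is finitely generated, virtually solvable and of finite exponent,
so it is finite. Hence $H$ has finite index in $v(G)$, and it suffices to
write every element of $H$ as a product of boundedly many $m$th powers of
elements of $G$.

The group $H$ is finitely generated, so it is generated by finitely many such
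powers $y_1,\ldots,y_k$. Let $N$ be a solvable normal subgroup of finite
index in $H$. We apply Theorem~\ref{thm:main}(ii) to $H$, $N$ and these
generators. An admissible commutator is now a product of two $m$th powers.
Thus every element of $[H,N]$ is a product of boundedly many $m$th powers.

The center of $H/[H,N]$ has finite index, so $H'/[H,N]$ is finite by Schur's
theorem. A finite set of coset representatives extends the bound to $H'$.
Finally, every element of $H$ is congruent modulo $H'$ to some
$y_1^{j_1}\cdots y_k^{j_k}$, which is a product of $k$ $m$th powers.

The uniform statement follows by applying the result to the free solvable
group of rank $n$ and derived length $d$.
\end{proof}

\section{Heisenberg groups in characteristic two}

\paragraph{Overview.}
In characteristic two, automorphisms of a Heisenberg group involve quadratic
forms, and their commutators can produce sums of squares. This is familiar
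from Weil's pseudosymplectic group \cite{Weil} and from Griess's work on
extraspecial groups \cite{Griess}. Over a field of rational functions in many
variables, a sum of squares can be anisotropic in a dimension exponential in
the number of variables. We obtain such forms from five generators, and then
prove the dimension estimate for which they are needed.

Fix an integer $p\ge11$. Let $\cO=\Ft[z_1,\ldots,z_{p-1}]$, let $K$ be its
field of fractions, and put $\zeta=z_{p-1}$. Write elements of
$T=K^p\oplus K^p$ as $t=(\bu,\bv)$, with coordinates $t_1,\ldots,t_{2p}$.
Define
\[
        \beta(t,t')=\bu\cdot\bv',
        \qquad
        \omega(t,t')=\beta(t,t')+\beta(t',t).
\]
The Heisenberg group $\cH$ is the set $T\times K$ with multiplication
\[
        (t,z)(t',z')=(t+t',\,z+z'+\beta(t,t')).
\]
We identify its center with $K$. The commutator of $(t,z)$ and $(t',z')$ is
then $\omega(t,t')$.

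A map $(t,z)\mapsto(At,z+\gamma(t))$, with $A$ linear and invertible, is an
automorphism of $\cH$ precisely when
\[
        \gamma(t+t')+\gamma(t)+\gamma(t')=\beta(At,At')+\beta(t,t').
\]
Such an automorphism fixes the center and acts on $T$ preserving $\omega$. We
use four kinds.
\begin{itemize}[leftmargin=2em]
\item A matrix $A\in\mathrm{GL}_p(\cO)$ acts by
$(\bu,\bv,z)\mapsto(A\bu,(A^{-1})^{\mathsf T}\bv,z)$.
\item A quadratic form $\gamma$ on $K^p$, with polar matrix $B_\gamma$,
defines
$\tau_\gamma(\bu,\bv,z)=(\bu,\bv+B_\gamma\bu,z+\gamma(\bu))$.
\item The two summands are exchanged by
$\sigma(\bu,\bv,z)=(\bv,\bu,z+\bu\cdot\bv)$.
\item An additive map $\nu\colon T\to K$ defines the \emph{central
automorphism} $c_\nu(t,z)=(t,z+\nu(t))$.
\end{itemize}
One has $\tau_\gamma\tau_{\gamma'}=\tau_{\gamma+\gamma'}$ and
$A\tau_\gamma A^{-1}=\tau_{\gamma\circ A^{-1}}$. Conjugating $c_\nu$ by an
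automorphism which acts on $T$ as $A$ gives $c_{\nu\circ A^{-1}}$.

Let $E_{ij}$ be the matrix units, and put $e_{ij}(\alpha)=1+\alpha E_{ij}$.
Let $P$ be the group generated by the five automorphisms
\begin{equation}\label{eq:generators}
        \pi,\qquad e_{12}(1),\qquad
        \delta=1+\sum_{j=2}^pz_{j-1}E_{1j},\qquad
        \tau_{u_1u_2},\qquad \sigma,
\end{equation}
where $\pi$ is the permutation matrix of the cycle $i\mapsto i+1$ modulo $p$.

\begin{lemma}\label{lem:P}
\begin{enumerate}[label=(\roman*)]
\item The normal closure of $e_{13}(1)$ in $P$ contains $c_\nu$ for every
$\nu(t)=\sum_i\alpha_it_i^2$ with $\alpha_i\in\cO$.
\item For every diagonal matrix $\Delta$ over $\cO$, some element of the group
ring $\Z P$ acts on $T$ by $(\bu,\bv)\mapsto(0,\Delta\bu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $i,j,k$ we have
$[e_{ij}(\alpha),e_{jk}(\alpha')]=e_{ik}(\alpha\alpha')$. Hence the conjugates
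of $e_{12}(1)$ by powers of $\pi$ generate a group containing every
$e_{ij}(1)$. For distinct $j,k\ge2$,
\[
        [\delta,e_{jk}(1)]=e_{1k}(z_{j-1}).
\]
Further commutators show that $P$ contains every $e_{ij}(\alpha)$ with
$\alpha\in\cO$, and that all these matrices lie in the normal closure of
$e_{13}(1)$.

The matrix $e_{12}(\alpha)$ is its own inverse and transforms $u_1u_2$ into
$u_1u_2+\alpha u_2^2$. Therefore
\[
        [\tau_{u_1u_2},e_{12}(\alpha)]=\tau_{\alpha u_2^2}=c_{\alpha t_2^2}.
\]
Conjugation by $\pi$ and $\sigma$ replaces $t_2$ by any other coordinate.
Taking products proves (i).

For distinct $i,j,k$, the element $(e_{ij}(\alpha)-1)(e_{jk}(1)-1)$ acts on
$T$ by $(\bu,\bv)\mapsto(\alpha E_{ik}\bu,0)$. Sums and products of these
maps include $(\bu,\bv)\mapsto(\Delta\bu,0)$. Composing with $\sigma$ proves
(ii).
\end{proof}

There are $2^{p-2}$ square-free monomials in $z_1,\ldots,z_{p-2}$. Put
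\[
        k=k_p=\bigl\lfloor 2^{p-2}/(2p)\bigr\rfloor,
\]
choose distinct such monomials $m_{l,i}$ for $1\le l\le k$ and
$1\le i\le2p$, and set $\nu_l(t)=\sum_im_{l,i}t_i^2$. On the space $U=T^k$,
with elements $f=(f_1,\ldots,f_k)$, define
\[
        \Omega(f,f')=\sum_l\omega(f_l,f_l'),
        \qquad
        \nu(f)=\sum_l\nu_l(f_l).
\]
Let $C\colon U\to U$ act on each of the $k$ summands by
$(\bu,\bv)\mapsto(\bu,0)$. Then
\begin{equation}\label{eq:C}
        \Omega(f,Cf')+\Omega(f',Cf)=\Omega(f,f').
\end{equation}

\begin{lemma}[Dimension estimate]\label{lem:AS}
Let $Z\colon U\to U$ be $K$-linear, and let $U_0\le U$ be a subspace such that
\begin{equation}\label{eq:AS}
        \nu(Zf+\zeta Cf)=\Omega(f,Zf)\qquad\text{for all }f\in U_0.
\end{equation}
Then $\dim U_0\le pk=\tfrac12\dim U$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:AS} is additive in $f$. Hence so is the right
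side, which means that
\begin{equation}\label{eq:sym}
        \Omega(f,Zf')+\Omega(f',Zf)=0\qquad(f,f'\in U_0).
\end{equation}

Write $K=K_0(\zeta)$ with $K_0=\Ft(z_1,\ldots,z_{p-2})$, and let $\deg$ be the
degree in $\zeta$. Thus $-\deg$ is a discrete valuation with residue field
$K_0$. For $f\in U$, let $\deg f$ be the largest degree of a coordinate. We
claim that
\begin{equation}\label{eq:aniso}
        \deg\nu(f)=2\deg f.
\end{equation}
After scaling we may assume $\deg f=0$. The residue of $\nu(f)$ is then a
nontrivial linear combination of the $m_{l,i}$ whose coefficients are squares
in $K_0$. Distinct square-free monomials are linearly independent over the
subfield of squares, so this residue is nonzero. This proves the claim.

Let $f\in U_0$ with $\deg f\le0$, and put $y=Zf+\zeta Cf$. By \eqref{eq:AS}
and \eqref{eq:aniso},
\[
        2\deg y=\deg\Omega(f,Zf)\le\deg Zf\le\max\{\deg y,1\}.
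\]
Degrees are integers, so $\deg y\le0$. In other words, $Zf$ differs from
$\zeta Cf$ by a vector of degree at most zero.

Substitute this into \eqref{eq:sym} and use \eqref{eq:C}. For all
$f,f'\in U_0$ of degree at most zero we obtain
$\deg\bigl(\zeta\,\Omega(f,f')\bigr)\le0$, so the residue of $\Omega(f,f')$
vanishes. The residues of these vectors form a subspace of $K_0^{2pk}$ whose
dimension equals $\dim U_0$. It is totally isotropic for a nondegenerate
alternating form, and so has dimension at most $pk$.
\end{proof}

\section{The obstruction at the prime two}

\paragraph{Overview.}
We choose a presentation whose relators act on the Heisenberg groups as the
central automorphisms $c_{\nu_l}$. Freeness of its relation module lets us
evaluate a product of commutators in terms of these relators. The result is
equation \eqref{eq:AS}, on a subspace whose codimension is controlled by the
number of commutators.

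Put $p_1=11$ and $p_{j+1}=2p_1\cdots p_j+1$, and let
$\Pi=\{p_1,p_2,\ldots\}$. If $p,p'\in\Pi$ are distinct, then $p'$ divides
neither $p$ nor $p+2$. Let $F$ be the free group on $x_1,\ldots,x_7$. For
$p\in\Pi$, let $\rho_p$ be the homomorphism from $F$ onto the corresponding
group $P$ which sends $x_1,\ldots,x_5$ to the elements \eqref{eq:generators},
in that order, and sends $x_6,x_7$ to the identity.

\begin{lemma}\label{lem:presentation}
There are elements $r_{p,l}\in F$, for $p\in\Pi$ and $1\le l\le k_p$, with
normal closure $R$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\rho_p(r_{p,l})=c_{\nu_l}$, and $\rho_{p'}(r_{p,l})=1$ for $p'\ne p$;
\item $R/R'$ is a free $\Z[F/R]$-module with basis the images of the
$r_{p,l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We separate the different values of $p$ by a device going back to
B.~H. Neumann \cite{Neumann}. Let $h_p=[x_2,x_1^{p+1}x_2x_1^{-p-1}]$. Then
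\[
        \rho_{p'}(h_p)=[e_{12}(1),e_{p+2,\,p+3}(1)],
\]
with indices taken modulo $p'$. This is $e_{13}(1)$ if $p'=p$. Otherwise it
is trivial, since $p'$ divides neither $p$ nor $p+2$. By
Lemma~\ref{lem:P}(i), the normal closure of $h_p$ in
$\langle x_1,\ldots,x_5\rangle$ contains reduced words $s_{p,l}$ satisfying
(i).

Following Rips \cite{Rips}, put
\[
        r_{p,l}=s_{p,l}\;x_6x_7^{\,i}\,x_6x_7^{\,i+1}\cdots x_6x_7^{\,j}.
\]
Here the intervals $[i,j]$ of positive integers are disjoint for different
relators, and $j$ is very large compared with $i$ and with the length of
$s_{p,l}$. Property (i) is preserved. Each subword $x_6x_7^hx_6$ occurs at
only one place among all the relators. Hence a piece of $r_{p,l}$ has length
$O(j)$, whereas $r_{p,l}$ has length of order $j^2$. The presentation
therefore satisfies the small cancellation condition $C'(1/6)$, and no
relator is a proper power. Such a presentation is aspherical, and its
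relation module is free on the relators \cite{Lyndon,CCH}.
\end{proof}

\begin{theorem}\label{thm:two}
Let $G=F/[F,R']$ and $N=R/[F,R']$. Then $G$ has seven generators, $N'$ is
central in $G$, and $\|w^2\|\le14$ for all $w\in N'$. For every $p\in\Pi$
there is an element $w_p\in N'$ which is not a product of fewer than $k_p/2$
commutators $[g,a]$ with $g\in G$ and $a\in N$. In particular, $[G,N]$ has
infinite width with respect to these commutators.
\end{theorem}

\begin{proof}
The bound on squares is Lemma~\ref{lem:double}. Fix $p\in\Pi$, and abbreviate
$\rho=\rho_p$, $k=k_p$ and $r_l=r_{p,l}$. Put $Q=F/R$ and $M=R/R'$. Under
$\rho$, every element of $R$ acts on $\cH$ as a central automorphism. Hence
$Q$ acts $K$-linearly on $T$.

\smallskip\noindent
\emph{Step 1: maps to the Heisenberg group.}
Let $f\in U$. By Lemma~\ref{lem:presentation}(ii), there is a unique
$Q$-homomorphism $\bar f\colon M\to T$ which sends $r_l$ to $f_l$ and all
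other defining relators to zero. For fixed $a\in M$, the vector $\bar f(a)$
depends $K$-linearly on $f$. Since $R$ is a free group, $\bar f$ lifts to a
homomorphism $\tilde f\colon R\to\cH$.

For $g\in F$, the homomorphisms $a\mapsto\tilde f({}^ga)$ and
$a\mapsto\rho(g)(\tilde f(a))$ agree modulo the center. Define
$\eps(g,a)\in K$ by
\begin{equation}\label{eq:eps}
        \tilde f({}^ga)=\rho(g)\bigl(\tilde f(a)\bigr)\cdot\eps(g,a).
\end{equation}
Then $\eps(g,\cdot)$ is a homomorphism $M\to K$, and applying \eqref{eq:eps}
twice gives
\begin{equation}\label{eq:cocycle}
        \eps(gh,a)=\eps(g,{}^ha)+\eps(h,a).
\end{equation}
For $a\in R'$, the element $\tilde f(a)$ is central and $\eps(g,a)=0$. Hence
$\tilde f$ kills $[F,R']$.

We shall need the value of $\eps$ on relators. Conjugation by $\tilde f(r_l)$
multiplies $\tilde f(a)$ by $\omega(f_l,\bar f(a))$, while $\rho(r_l)$
multiplies it by $\nu_l(\bar f(a))$. Therefore
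\begin{equation}\label{eq:relator}
        \eps(r_l,a)=\omega\bigl(f_l,\bar f(a)\bigr)+\nu_l\bigl(\bar f(a)\bigr).
\end{equation}
For any other defining relator $r$ we have $\bar f(r)=0$ and $\rho(r)=1$, so
$\eps(r,a)=0$.

\smallskip\noindent
\emph{Step 2: the element $w_p$.}
Let $\Delta_l=\zeta^2\operatorname{diag}(m_{l,1},\ldots,m_{l,p})$. By
Lemma~\ref{lem:P}(ii), some $\alpha_l\in\Z Q$ acts on $T$ by
$(\bu,\bv)\mapsto(0,\Delta_l\bu)$. Choose $b_l\in R$ with image $\alpha_lr_l$
in $M$, and put
\[
        w_p=[r_1,b_1]\cdots[r_k,b_k].
\]
For every $f\in U$,
\begin{equation}\label{eq:target}
        \tilde f(w_p)=\sum_l\omega(f_l,\alpha_lf_l)=\nu(\zeta Cf).
\end{equation}

\smallskip\noindent
\emph{Step 3: a factorization gives a linear map.}
Suppose that
\begin{equation}\label{eq:factorization}
        w_p\equiv[g_1,a_1]\cdots[g_s,a_s]\pmod{[F,R']},
        \qquad g_j\in F,\quad a_j\in R.
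\end{equation}
Let $I$ be the augmentation ideal of $\Z F$. Since $w_p\in R'$, the element
\[
        \xi=\sum_{j=1}^s(g_j-1)\otimes a_j\in I\otimes_{\Z F}M
\]
lies in the kernel of the multiplication map to $M$.

Let $J$ be the kernel of $\Z F\to\Z Q$. The kernel of
$I\otimes_{\Z F}\Z Q=I/IJ\to\Z Q$ is $J/IJ$. As a right module it is generated
by the elements $r-1$, where $r$ runs through the defining relators. Since
$M$ is a free $\Z Q$-module, it follows that
\begin{equation}\label{eq:xi}
        \xi=\sum_r(r-1)\otimes Z_r
\end{equation}
for some $Z_r\in M$, almost all zero. These elements do not depend on $f$.
Define a $K$-linear map $Z\colon U\to U$ by
\[
        Zf=\bigl(\bar f(Z_{r_1}),\ldots,\bar f(Z_{r_k})\bigr).
\]

\smallskip\noindent
\emph{Step 4: evaluation on a subspace.}
Let
\[
        U_0=\{f\in U:\bar f(a_1)=\cdots=\bar f(a_s)=0\}.
\]
This subspace has codimension at most $2ps$. Let $f\in U_0$. Then each
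$\tilde f(a_j)$ is central, so \eqref{eq:eps} gives
$\tilde f([g_j,a_j])=\eps(g_j,a_j)$. By \eqref{eq:cocycle}, the rule
$(g-1)\otimes a\mapsto\eps(g,a)$ defines an additive map on
$I\otimes_{\Z F}M$. Evaluating it on $\xi$ and using
\eqref{eq:factorization}, \eqref{eq:xi} and \eqref{eq:relator}, we obtain
\[
        \tilde f(w_p)=\sum_j\eps(g_j,a_j)=\sum_r\eps(r,Z_r)
        =\Omega(f,Zf)+\nu(Zf).
\]
Comparison with \eqref{eq:target} shows that \eqref{eq:AS} holds on $U_0$.
Lemma~\ref{lem:AS} gives $2pk-2ps\le pk$, that is, $s\ge k/2$. Since
$k_p\to\infty$, the theorem follows.
\end{proof}

\section{Examples and further remarks}

\paragraph{Example.}
Let $F_n$ be a free group of finite rank and let $m$ be odd. Put $V_0=F_n''$
and $V_{j+1}=V_j'V_j^m$. The second derived subgroup of $F_n/V_j$ has odd
exponent, so the modules in Theorem~\ref{thm:solvable}(iii) vanish. Hence
$F_n/V_j$ has finite commutator width and finite palindromic width for every
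$j$. The same argument applies to every finitely generated solvable group
whose second derived subgroup is periodic and contains no involution.

\paragraph{First-order consequences.}
Let $m$ be odd. By Theorem~\ref{thm:words}, a single first-order formula
defines the subgroup $G^m$ in all $n$-generator solvable groups of derived
length at most $d$. The quotient $G/G^m$ is finite. Consequently,
elementarily equivalent finitely generated solvable groups have the same
finite quotients of odd order.

\paragraph{Comparison with finite groups.}
By the Nikolov--Segal theorem, the images of the elements $w_p$ have uniformly
bounded length $\|\cdot\|$ in all finite quotients of the group in
Theorem~\ref{thm:two}. This is consistent with the proof. Over a finite field
of characteristic two every element is a square, so the form $\nu$ is
isotropic and there is no analogue of \eqref{eq:aniso}.

\paragraph{What remains open.}
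We have not proved that every finitely generated solvable group has finite
commutator width or finite palindromic width, and we have not treated the
word $x^2$. For the commutator word, Lemmas~\ref{lem:linear}
and~\ref{lem:double} and induction on the derived length reduce the question
to the following one. Let $G=F_n/[F_n,F_n^{(d)}]$, and let $W=G^{(d)}$, a
central subgroup. Does every coset of $W^2$ in $W$ contain a product of a
bounded number of commutators of $G$?

Theorem~\ref{thm:two} shows that the corresponding statement about the
commutators $[g,a]$, $a\in N$, is false when the group acting on $N$ is
arbitrary. A positive answer obtained through these commutators must
therefore use the solvability of $G/N$, which played no part in
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Baer}
R. Baer,
\newblock Groups with abelian central quotient group,
\newblock \emph{Trans. Amer. Math. Soc.} \textbf{44} (1938), 357--386.

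\bibitem{BG}
V.~G. Bardakov and K. Gongopadhyay,
\newblock Palindromic width of finitely generated solvable groups,
\newblock \emph{Comm. Algebra} \textbf{43} (2015), 4809--4824.

\bibitem{BST}
V.~G. Bardakov, V. Shpilrain and V. Tolstykh,
\newblock On the palindromic and primitive widths of a free group,
\newblock \emph{J. Algebra} \textbf{285} (2005), 574--585.

\bibitem{BGKM}
M. Brandenbursky, \'S.~R. Gal, J. K\k{e}dra and M. Marcinkowski,
\newblock The cancellation norm and the geometry of bi-invariant word metrics,
\newblock \emph{Glasg. Math. J.} \textbf{58} (2016), 153--176.

\bibitem{CCH}
I.~M. Chiswell, D.~J. Collins and J. Huebschmann,
\newblock Aspherical group presentations,
\newblock \emph{Math. Z.} \textbf{178} (1981), 1--36.

\bibitem{Griess}
R.~L. Griess, Jr.,
\newblock Automorphisms of extra special groups and nonvanishing degree 2
cohomology,
\newblock \emph{Pacific J. Math.} \textbf{48} (1973), 403--422.

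\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.),
\newblock \emph{Unsolved Problems in Group Theory. The Kourovka Notebook},
\newblock arXiv:1401.0300.

\bibitem{Liao}
J. Liao,
\newblock Palindromic length in free groups: reflections, noncrossing
matchings, and Catalan forms,
\newblock preprint, arXiv:2609.17027 (2026).

\bibitem{Lyndon}
R.~C. Lyndon,
\newblock On Dehn's algorithm,
\newblock \emph{Math. Ann.} \textbf{166} (1966), 208--228.

\bibitem{Neumann}
B.~H. Neumann,
\newblock Some remarks on infinite groups,
\newblock \emph{J. London Math. Soc.} \textbf{12} (1937), 120--127.

\bibitem{NS}
N. Nikolov and D. Segal,
\newblock Generators and commutators in finite groups; abstract quotients of
compact groups,
\newblock \emph{Invent. Math.} \textbf{190} (2012), 513--602.

\bibitem{Rhemtulla}
A.~H. Rhemtulla,
\newblock Commutators of certain finitely generated soluble groups,
\newblock \emph{Canad. J. Math.} \textbf{21} (1969), 1160--1164.

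\bibitem{RileySale}
T.~R. Riley and A.~W. Sale,
\newblock Palindromic width of wreath products, metabelian groups, and max-n
solvable groups,
\newblock \emph{Groups Complex. Cryptol.} \textbf{6} (2014), 121--132.

\bibitem{Rips}
E. Rips,
\newblock Subgroups of small cancellation groups,
\newblock \emph{Bull. London Math. Soc.} \textbf{14} (1982), 45--47.

\bibitem{Romankov}
V.~A. Roman'kov,
\newblock Width of verbal subgroups in solvable groups,
\newblock \emph{Algebra and Logic} \textbf{21} (1982), 41--49.

\bibitem{Segal}
D. Segal,
\newblock \emph{Words: Notes on Verbal Width in Groups},
\newblock London Math. Soc. Lecture Note Ser. \textbf{361}, Cambridge
University Press, 2009.

\bibitem{Weil}
A. Weil,
\newblock Sur certains groupes d'op\'erateurs unitaires,
\newblock \emph{Acta Math.} \textbf{111} (1964), 143--211.

\end{thebibliography}
\end{document}
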